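\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\lf}{^{\langle\ell\rangle}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title{Rate-Induced Tipping: Chaotic Attractors, Fractal Thresholds\\ and a Dimension Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Most of the theory of rate-induced tipping (R-tipping) concerns an equilibrium base state and a smooth threshold. When the base attractor is chaotic or the basin boundary is fractal, the fate of a solution can switch infinitely often as the rate $r$ varies, and one has to work with the tipping probability $p(r)$.

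We prove a law for the regularity of $p$ that needs no hyperbolicity. Let $D$ be the correlation dimension of the measure on the base attractor, and let $\alpha\in[0,1]$ be the uncertainty exponent of the basin boundary. Under a generic Lie bracket condition on the frozen system, and for almost every input, $p$ lies locally in the Sobolev space $H^s$ for all $s<(D+\alpha)/2$. We show that this exponent is optimal. It follows that, however irregular the threshold, $p$ is continuous for every ergodic base measure of positive entropy, absolutely continuous for every chaotic hyperbolic attractor, and $C^k$ if such an attractor has $2k$ unstable directions. For R-tipping from a sink, we prove that the set of tipping rates inherits the codimension of the basin boundary. The results hold at all rates for ramps and for inputs with faster than exponential tails, and above an explicit rate for exponential tails.

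\bigskip\noindent
Mathematics Subject Classification Numbers: 37B55, 37C40, 37C45, 37C60, 28A78, 93B05.

\tableofcontents

\section{Introduction}

An open system can abandon a stable state because its environment changes too quickly, although that state never loses stability. This is {\em rate-induced tipping}, or {\em R-tipping}~\cite{AWVC}. In the standard picture the base state is a sink, the threshold is a smooth hypersurface, and the outcome changes at an isolated critical rate. Wieczorek, Xie and Ashwin~\cite{WXA} made this picture rigorous in any dimension, following~\cite{APW,KJ}. They list two situations beyond it among their open problems~\cite[Sec.~8(b),(c)]{WXA}: base attractors that are not equilibria, and thresholds that are not regular. This paper treats the two together.

\subsection{Motivation: Predictability and R-tipping}

Both situations occur in climate science. In the ocean model of~\cite{LD}, collapse of the overturning circulation depends non-monotonically on the rate of freshwater forcing. In the conceptual climate model of~\cite{MBL}, the basin boundary has almost the full dimension of phase space. Wang, Zheng and Altmann~\cite{WZA} found numerically that the critical rates can form a fractal with the same codimension as the basin boundary, and gave a heuristic explanation. In such systems a simulation at one rate may say little about a simulation at a nearby rate.

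The usual response is to run an ensemble. Some solutions from the base attractor tip while others do not, which is known as {\em partial tipping}~\cite{AA}, and the proportion that tip is the {\em tipping probability} $p(r)$~\cite{KFT}. Ashwin and Newman~\cite{AN,NA} put this quantity on a rigorous footing using physical measures. Its practical value depends on a further question: is $p(r)$ any better behaved than the fate of one solution? If $p$ were as erratic as the basin, values computed at finitely many rates could not be interpolated, and there would be no meaningful sensitivity $p'(r)$ of risk to rate. We know of no earlier result that quantifies the regularity of $p$ for chaotic attractors and fractal thresholds.

\subsection{Main Results and Outline of Paper}

Our answer involves one number from each of the two autonomous limit systems. The past limit system supplies the correlation dimension $D$ of the base measure. The future limit system supplies the uncertainty exponent $\alpha$, that is, the box codimension of the basin boundary. Theorem~\ref{thm:main} states that, for almost every input,
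\begin{equation}\label{eq:law}
p\in H^s_{\rm loc}\qquad\text{for all}\qquad s<s^*:=\frac{D+\alpha}{2}.
\end{equation}
Thus $p$ is continuous if $D+\alpha>1$, absolutely continuous if $D+\alpha>2$, and $C^k$ if $D+\alpha>2k+1$. Compared with a smooth threshold, the worst possible threshold costs half a derivative, while each dimension of the base attractor gains half a derivative. The model is kept fixed and only the input is perturbed, which may be a single scalar function. The model must satisfy a Lie bracket condition, which is open and dense, and which we check by hand for a forced Lorenz system.

Theorem~\ref{thm:opt} shows that $s^*$ is optimal in mean square for every base measure with $D$ below the phase space dimension and every basin that scales exactly. Theorem~\ref{thm:sink} treats R-tipping from a sink. It proves, for flows, precise forms of the codimension law proposed in~\cite{WZA}.

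The proofs adapt several known techniques. The mean-square estimate belongs to the tradition of projection and intersection theorems for fractal measures~\cite{Mattila,PS}; for $\alpha=1$, the exponent in~\eqref{eq:law} corresponds to that of Peres and Schlag for projected measures. The optimality proof uses the normal operator of a generalised Radon transform~\cite{GS}. Proposition~\ref{prop:ae} is a measure-theoretic version of the results of Sontag~\cite{Sontag} and Coron~\cite{Coron} on nonsingular controls. The tails of the input are handled by wave operators, as in~\cite{Nelson}. Related questions arise for the response of invariant measures to a permanent change of parameters. There, step observables are treated under a transversality condition in~\cite{BKL}, and Ruelle~\cite{Ruelle} argues that large dimension should favour differentiability.

Section~\ref{sec:setting} defines the objects in~\eqref{eq:law}. Section~\ref{sec:nonsing} shows that, near almost every input, perturbations of the input move any two solutions independently. Section~\ref{sec:estimate} turns this into a Fourier estimate. Section~\ref{sec:main} contains the main results, and Section~\ref{sec:open} lists what remains open. Three technical proofs are placed in appendices.

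\section{The Problem Setting}\label{sec:setting}

As in~\cite{WXA}, we write $\dot x=f(x,\Lambda(rt))$ on the time scale $\tau=rt$ of the input:
\begin{equation}\label{eq:ode}
x'=\kappa f(x,\Lambda(\tau)),\qquad \kappa=1/r,\quad x\in\R^n,\quad \Lambda(\tau)\in\R^d .
\end{equation}
We assume that $f$ is $C^\infty$, and that $f$ and each of its derivatives are bounded on $\R^n\times Q$ for compact $Q$. For a dissipative model this is arranged by a cut-off far from the absorbing set. We write $\Phi_{\tau,\sigma}$ for the solution map of~\eqref{eq:ode} from time $\sigma$ to time $\tau$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{External Inputs and Limit Systems}

Fix $\lambda^\pm\in\R^d$ and an interval $I=(\tau_-,\tau_+)$, possibly unbounded. Let $\varphi^\pm_t$ be the flows of the future and past limit systems $\dot x=f(x,\lambda^\pm)$, and set $L=\max_\pm\sup_x\|\p_xf(x,\lambda^\pm)\|$.

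\begin{defn}
An {\em input} with decay coefficient $\rho>0$ is a smooth function $\Lambda:\R\to\R^d$ that equals $\lambda^-$ for $\tau\le\tau_-$, equals $\lambda^+$ for $\tau\ge\tau_+$, and satisfies $|\Lambda(\tau)-\lambda^\pm|=O(e^{-\rho|\tau|})$ as $\tau\to\pm\infty$.
\end{defn}

Throughout, we consider rates
\begin{equation}\label{eq:r0}
r>r_0:=(9n+10)L/\rho .
\end{equation}
All our arguments are local in $r$. Hence one may take $r_0=0$ whenever every $\rho$ is admissible, as it is for ramps ($I$ bounded) and for Gaussian tails.

\subsection{Almost Every Input}

Enumerate all pairs consisting of an index $j\le d$ and a nontrivial compact subinterval of $I$ with rational end points. For the $k$-th pair, choose a smooth $\beta_k\ge0$ that is positive exactly on the interior of the subinterval, with $\|e^{\tau^2}\beta_k\|_{C^k}\le2^{-k}$. Let $\psi_k$ be $\beta_k$ times the $j$-th coordinate vector. Given an input $\Lambda_0$, set
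\[
\Lambda_\omega=\Lambda_0+\sum_{k\ge1}\omega_k\psi_k,\qquad\omega\in\Omega=[-1,1]^{\mathbb N}.
\]
We give $\Omega$ the product topology and the product $\PP$ of uniform probability measures.

\begin{defn}
A property holds for {\em almost every input} if, for every $\Lambda_0$, it holds for $\Lambda_\omega$ with $\PP$-probability one.
\end{defn}

This is a concrete form of prevalence~\cite{HSY}. Neighbourhoods of $0\in\Omega$ have positive probability, so such a property holds for arbitrarily small perturbations of any input. The perturbations leave both limit systems unchanged.

\subsection{The Scattering Map and the Tipping Probability}

The whole effect of an input can be recorded in one diffeomorphism.

\begin{proposition}\label{prop:scat}
Let $r>r_0$ and $m=3n+3$. The limits
\[
W_\tau=\lim_{\sigma\to-\infty}\Phi_{\tau,\sigma}\circ\varphi^-_{\kappa\sigma},\qquad
G_\tau=\lim_{\sigma\to+\infty}\varphi^+_{-\kappa\sigma}\circ\Phi_{\sigma,\tau}
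\]
exist and are diffeomorphisms of $\R^n$. The {\em scattering map} $S=G_\tau\circ W_\tau$ is independent of $\tau$. Moreover:
\begin{itemize}
\item[(a)] For $\Lambda=\Lambda_\omega$ with $\omega\in[-2,2]^{\mathbb N}$, these maps are $C^m$ in $x$, $r$ and any finitely many $\omega_k$. The derivatives are jointly continuous in $(x,r,\omega)$.
\item[(b)] As $\tau\to-\infty$, the difference $W_\tau(x)-\varphi^-_{\kappa\tau}(x)$ and its $\kappa$-derivative tend to zero. As $\tau\to+\infty$, $W_\tau(x)-\varphi^+_{\kappa\tau}(Sx)\to0$.
\end{itemize}
\end{proposition}

The proof is in Appendix~\ref{app:scat}. Now fix a compact invariant set $A$ of the past limit system, a Borel probability measure $\mu$ on $A$, and a Borel set $B\subset\R^n$.

\begin{defn}
The {\em tipping probability} from $\mu$ to $B$ is
\[
p(r)=p(r,\omega)=\mu\{x\in A: S_{r,\omega}(x)\in B\}.
\]
\end{defn}

In applications, $A$ is the base attractor, $\mu$ is its physical measure, and $B$ is the basin of an attractor of the future limit system. Invariance of $\mu$ gives $(W_\tau)_*\mu=\lim_{\sigma\to-\infty}(\Phi_{\tau,\sigma})_*\mu$, which is the law at time $\tau$ of an ensemble started in the distant past; compare~\cite{AN,NA}. By Proposition~\ref{prop:scat}(b), the solution $W_\tau(x)$ converges to the chosen future attractor exactly when $Sx\in B$. So $p(r)$ is the proportion of the ensemble that ends there.

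\subsection{Correlation Dimension and Uncertainty Exponent}

\begin{defn}\label{def:exp}
\begin{itemize}
\item[(a)] The (lower) {\em correlation dimension} of $\mu$ is
\[
D=\liminf_{h\to0}\frac{\log(\mu\otimes\mu)\{|x-y|\le h\}}{\log h}\in[0,n].
\]
\item[(b)] The {\em uncertainty exponent} $\alpha$ of $B$ is the supremum of all $\beta\in[0,1]$ such that, for every ball $V$,
\begin{equation}\label{eq:alpha}
\Leb\{y\in V:\dist(y,\p B)\le h\}=O(h^\beta)\quad\text{as }h\to0 .
\end{equation}
\item[(c)] The {\em uncertain volume} in a ball $V$ is
\[
U_V(h)=\int_V\int_{|q|\le1}|1_B(y+hq)-1_B(y)|\,dq\,dy .
\]
We say that $B$ {\em scales exactly} if $\alpha>0$, \eqref{eq:alpha} holds with $\beta=\alpha$, and $U_V(h)\ge ch^\alpha$ for some $V$ and all small $h$.
\end{itemize}
\end{defn}

The uncertainty exponent comes from~\cite{MGOY}. A smooth boundary has $\alpha=1$ and a fractal boundary has $\alpha<1$. The value $\alpha=0$ is allowed, so riddled basins are included.

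\section{Nonsingular Inputs}\label{sec:nonsing}

To compare two solutions uniformly as they approach each other, we use divided differences. For a map or vector field $Y:\R^n\to\R^n$ and $\ell\in\R$, define $Y\lf:\R^{2n}\to\R^{2n}$ by
\[
Y\lf(x,v)=\Big(Y(x),\int_0^1\p_xY(x+\theta\ell v)\,v\,d\theta\Big).
\]
The second component is $(Y(x+\ell v)-Y(x))/\ell$ if $\ell\ne0$, and $\p_xY(x)v$ if $\ell=0$. This lift respects compositions and flows, and is smooth in $\ell$. Pairs of points of $A$ are described by the compact set
\[
\Sigma=\{(x,v,\ell):x\in A,\ |v|=1,\ \ell\ge0,\ x+\ell v\in A\}.
\]

\begin{defn}
An input is {\em nonsingular at rate $r$} if, for every $(x,v,\ell)\in\Sigma$, the vectors $\p_{\omega_k}S\lf(x,v)$, $k\ge1$, span $\R^{2n}$.
\end{defn}

\subsection{A Bracket Condition for the Frozen System}

Write $[X,Y]=(\p_xY)X-(\p_xX)Y$. Let $\mathcal F$ be the smallest family of $\lambda$-dependent vector fields that contains $\p_{\lambda_1}f,\dots,\p_{\lambda_d}f$ and is closed under the operations $Y\mapsto[f,Y]$ and $Y\mapsto\p_{\lambda_j}Y$. Our condition on the model is:
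\begin{itemize}
\item[(H)] For every $(x,v,\ell)\in\Sigma$, the vectors $Y\lf(x,v)$, with $Y\in\mathcal F$ evaluated at $\lambda=\lambda^-$, span $\R^{2n}$.
\end{itemize}
It involves only derivatives of $f$ on $A\times\{\lambda^-\}$.

\begin{proposition}\label{prop:H}
\begin{itemize}
\item[(a)] Among all $f$ with given limit systems, (H) holds on a set that is open and dense for $C^\infty$ convergence on compact sets.
\item[(b)] If $\sigma g_1g_2\ne0$, then (H) holds for every $A$ and $\lambda^-$ in the Lorenz system with scalar input
\[
f(x,\lambda)=\big(\sigma(x_2-x_1)+g_1\lambda,\ \varrho x_1-x_2-x_1x_3+g_2\lambda,\ x_1x_2-\beta x_3\big).
\]
\end{itemize}
\end{proposition}

The proof is in Appendix~\ref{app:H}.

\subsection{Nonsingularity at All Rates}

\begin{proposition}\label{prop:ae}
Under (H), almost every input is nonsingular at every rate $r>r_0$.
\end{proposition}

\begin{proof}
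Suppose that $\Lambda=\Lambda_\omega$ is singular at some rate. Then there are $(x,v,\ell)\in\Sigma$ and a covector $\zeta_\infty\ne0$ that annihilates every $\p_{\omega_k}S\lf(x,v)$. Put
\[
z(\tau)=(x(\tau),v(\tau))=W_\tau\lf(x,v),\qquad \zeta(\tau)=\zeta_\infty\,\p_zG_\tau\lf(z(\tau))\neq0 .
\]
These functions solve
\begin{equation}\label{eq:adj}
z'=\kappa f\lf(z,\Lambda),\qquad\zeta'=-\kappa\,\zeta\,\p_zf\lf(z,\Lambda).
\end{equation}
For $Y\in\mathcal F$, let $h_Y=\zeta\cdot Y\lf(z,\Lambda)$. Then
\begin{equation}\label{eq:h}
h_Y'=\kappa\,h_{[f,Y]}+\sum_i\Lambda_i'\,h_{\p_{\lambda_i}Y}.
\end{equation}
If $\psi_k$ acts on the $j$-th component, variation of constants gives
\[
0=\zeta_\infty\cdot\p_{\omega_k}S\lf(x,v)=\kappa\int h_{\p_{\lambda_j}f}\,\beta_k\,d\tau .
\]
Hence $h_{\p_{\lambda_j}f}\equiv0$ on $I$ for every $j$.

However, not all $h_Y$ vanish identically on $I$. Indeed, as $\tau\downarrow\tau_-$ we have $\Lambda(\tau)\to\lambda^-$, and both $x(\tau)$ and $x(\tau)+\ell v(\tau)$ approach $A$. Also $v(\tau)\neq0$. So $(x(\tau),v(\tau)/|v(\tau)|,\ell|v(\tau)|)$ has a limit point in $\Sigma$. The spanning property in (H) is open, and is unchanged by this normalisation. It therefore holds at $(z(\tau),\ell,\Lambda(\tau))$ for some $\tau\in I$.

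By the definition of $\mathcal F$, there is thus a $Y$ with $h_Y\equiv0$ for which one of $h_{[f,Y]}$, $h_{\p_{\lambda_i}Y}$ is not identically zero. By~\eqref{eq:h}, some $h_{\p_{\lambda_j}Y}$ is not identically zero. It has no zeros on some interval $[\tau_1,\tau_2]\subset I$ with rational end points, and on this interval
\begin{equation}\label{eq:forced}
\Lambda_j'=-\Big(\kappa\,h_{[f,Y]}+\sum_{i\ne j}\Lambda_i'\,h_{\p_{\lambda_i}Y}\Big)\Big/h_{\p_{\lambda_j}Y}.
\end{equation}
Given the components $\Lambda_i$ with $i\ne j$, equations~\eqref{eq:adj} and~\eqref{eq:forced} form a smooth differential equation for $(z,\zeta,\Lambda_j)$ on the open set $\{h_{\p_{\lambda_j}Y}\ne0\}$. Its solutions depend smoothly on $4n+3$ numbers: the initial values at $\tau_1$, together with $\kappa$ and $\ell$.

Fix $(Y,j,\tau_1,\tau_2)$, and let $E$ be the set of $\omega$ for which the $j$-th component of $\Lambda_\omega$ on $[\tau_1,\tau_2]$ belongs to such a solution. This set is the projection of a locally closed subset of $\Omega\times\R^{4n+3}$, so it is $\sigma$-compact. Choose $4n+4$ of the $\psi_k$ that act on the $j$-th component and have disjoint supports in $[\tau_1,\tau_2]$. Choose one interior point in each support, and fix all other coordinates of $\omega$. The values of $\Lambda_j$ at the chosen points are an invertible affine function of the $4n+4$ free coordinates. For $\omega\in E$ these values lie in a smooth image of an open subset of $\R^{4n+3}$, which is a null set. By Fubini's theorem $\PP(E)=0$. There are only countably many choices of $(Y,j,\tau_1,\tau_2)$.
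\end{proof}

\subsection{A Linear Condition for Sinks}

For a single solution we need to compare two rates instead of two initial states. Let $e^-$ be a hyperbolic sink of the past limit system, and put $\gamma(r,\omega)=S_{r,\omega}(e^-)$. Let $F_x$ and $F_\lambda$ be the derivatives of $f$ at $(e^-,\lambda^-)$. We use the following generic condition:
\begin{itemize}
\item[(K)] $F_x$ is diagonalisable over $\mathbb C$, and $(F_\lambda,F_xF_\lambda,\dots,F_x^{n-1}F_\lambda)$ has rank $n$.
\end{itemize}

\begin{proposition}\label{prop:K}
Under (K), the vectors $\p_{\omega_k}(\gamma,\p_r\gamma)$ span $\R^{2n}$ for every input and every $r>r_0$.
\end{proposition}

\begin{proof}
We may replace $\p_r$ by $\p_\kappa$. The functions $x(\tau)=W_\tau(e^-)$ and $v=\p_\kappa x$ solve $x'=\kappa f$, $v'=\kappa(\p_xf)v+f$. The pair $(\gamma,\p_\kappa\gamma)=(G_\tau(x),\p_xG_\tau(x)v+\p_\kappa G_\tau(x))$ is a diffeomorphic image of $(x(\tau),v(\tau))$. Let $M(\tau)$ and $N(\tau)$ be the derivatives of the right-hand side of this system with respect to $(x,v)$ and $\lambda$. If spanning fails then, as in the previous proof, there is a nonzero solution of $\zeta'=-\zeta M$ with $\zeta N\equiv0$ on $I$.

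By Proposition~\ref{prop:scat}(b), $(x,v)\to(e^-,0)$ as $\tau\downarrow\tau_-$. So $M$ and $N$ tend to
\[
M_0=\begin{pmatrix}\kappa F_x&0\\F_x&\kappa F_x\end{pmatrix},\qquad N_0=\begin{pmatrix}\kappa F_\lambda\\F_\lambda\end{pmatrix}.
\]
It follows that some nonzero covector annihilates $M_0^kN_0$ for all $k\ge0$. If $\tau_-=-\infty$, this is seen by taking a limit of normalised translates of $\zeta$. If $\tau_-$ is finite, it is seen by differentiating $\zeta N$ at $\tau_-$, since $M$ and $N$ are smooth on $\R$ and constant to the left of $\tau_-$.

These covectors form an $M_0$-invariant space. So some complex left eigenvector $(\zeta_1,\zeta_2)$ of $M_0$ annihilates $N_0$. Its eigenvalue is $\kappa l$, where $l\neq0$ is an eigenvalue of $F_x$, and
\[
\zeta_2(F_x-l)=0,\qquad\kappa\,\zeta_1(F_x-l)=-l\zeta_2 .
\]
Thus $\zeta_1(F_x-l)^2=0$. Diagonalisability gives $\zeta_1(F_x-l)=0$, and so $\zeta_2=0$. Then $\zeta_1$ is a left eigenvector of $F_x$ with $\zeta_1F_\lambda=0$, contrary to the rank condition.
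\end{proof}

\section{A Mean-Square Estimate}\label{sec:estimate}

For a bounded Borel function $u:\R^n\to\R$, define the ensemble average
\[
P_u(r,\omega)=\int u(S_{r,\omega}x)\,d\mu(x).
\]
The next result shows that near a nonsingular input, averaging gains almost $D/2$ derivatives.

\begin{proposition}\label{prop:est}
Suppose that $\Lambda_{\omega^0}$ is nonsingular at $r_1>r_0$. There are a neighbourhood $\U$ of $\omega^0$ and an open interval $J\ni r_1$ with the following property. If $\sigma\ge0$, $0\le s\le n$ and $s<\sigma+D/2$, then for all bounded Borel $u\in H^\sigma(\R^n)$,
\begin{equation}\label{eq:est}
\int_\U\|P_u(\cdot,\omega)\|^2_{H^s(J)}\,d\PP(\omega)\le C\|u\|_{H^\sigma}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Since $\Sigma$ is compact, there is an $N$ such that the derivatives with respect to $\omega_1,\dots,\omega_N$ already span at every point of $\Sigma$. Put $w=(r,\omega_1,\dots,\omega_N)$, and fix the remaining coordinates in a small neighbourhood of those of $\omega^0$. All constants below are uniform in these coordinates. Choose a smooth cut-off $\chi(w)$, equal to one near the base point, with small support. On this support the maps
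\[
\Psi(w)=S_w\lf(x,v),\qquad(x,v,\ell)\in\Sigma,
\]
are bounded in $C^{m-1}$ and satisfy $|\nabla_w(\Xi\cdot\Psi)|\ge c|\Xi|$ for $\Xi\in\R^{2n}$. As $m-1\ge2n+3$, we can integrate by parts $2n+2$ times to obtain
\begin{equation}\label{eq:phase}
\Big|\int e^{i\Xi\cdot\Psi(w)}b(w)\,dw\Big|\le C\|b\|_{C^{2n+2}}(1+|\Xi|)^{-2n-2}
\end{equation}
for all $b$ supported in $\supp\chi$.

Write $u=\sum_{j\ge0}u_j$, where $\hat u_0$ is the restriction of $\hat u$ to $|\xi|\le1$, and $\hat u_j$ is its restriction to $2^{j-1}<|\xi|\le2^j$. A derivative of order $k\le n$ of $\chi P_{u_j}$ is a finite sum of terms
\[
T(w)=\int g(S_wx)\,b(w,x)\,d\mu(x).
\]
Here $g$ is a derivative of $u_j$ of order at most $k$, and $b(\cdot,x)$ is supported in $\supp\chi$ and bounded in $C^{2n+2}$. We have $\|T\|_{L^2}^2=\iint K(x,y)\,d\mu(x)\,d\mu(y)$, where
\[
K(x,y)=\int g(S_wx)\,g(S_wy)\,b(w,x)\,b(w,y)\,dw .
\]
Write $y=x+\ell v$ with $(x,v,\ell)\in\Sigma$, and note that
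\[
\xi\cdot S_wx+\eta\cdot S_wy=(\xi+\eta,\ell\eta)\cdot\Psi(w).
\]
Fourier inversion, \eqref{eq:phase} and Young's inequality give
\begin{align*}
|K(x,y)|&\le C\iint\frac{|\hat g(\xi)|\,|\hat g(\eta)|\,d\xi\,d\eta}{(1+|\xi+\eta|)^{n+1}(1+\ell|\eta|)^{n+1}}
\le\frac{C\|g\|_{L^2}^2}{(1+2^j|x-y|)^{n+1}} .
\end{align*}
For $j=0$ the last step uses that $A$ is bounded.

Choose $D'\in[0,D)$ with $s<\sigma+D'/2$, or $D'=0$ if $D=0$. Then $(\mu\otimes\mu)\{|x-y|\le h\}\le Ch^{D'}$ for all $h>0$. Summing over dyadic ranges of $|x-y|$, and using $D'<n+1$, we find $\|T\|_{L^2}^2\le C2^{-jD'}\|g\|_{L^2}^2$. Hence
\[
\|\chi P_{u_j}\|_{H^s(\R^{1+N})}\le C\,2^{j(s-D'/2)}\|u_j\|_{L^2}
\]
for $s=0$ and $s=n$, and by interpolation for all $s$ in between. Since $\|u_j\|_{L^2}\le C2^{-j\sigma}\|u\|_{H^\sigma}$, the series $\sum_j\chi P_{u_j}$ converges in $H^s$, with norm at most $C\|u\|_{H^\sigma}$.

To identify its sum, take $\Xi=(\xi,0)$ in~\eqref{eq:phase}. This shows that the image of $\chi^2dw$ under $w\mapsto S_wx$ has a density that is bounded uniformly in $x\in A$. So $\|\chi P_g\|_{L^2}\le C\|g\|_{L^2}$ for every bounded Borel $g$, and the sum equals $\chi P_u$ almost everywhere. Keeping only derivatives in $r$, and integrating over the remaining coordinates of $\omega$, gives~\eqref{eq:est}.
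\end{proof}

\section{Dimension Laws for R-tipping}\label{sec:main}

\subsection{Regularity of the Tipping Probability}

\begin{theorem}\label{thm:main}
Consider system~\eqref{eq:ode}, with a compact invariant set $A$ of the past limit system that satisfies (H). Let $\mu$ be a probability measure on $A$ with correlation dimension $D$, and let $B$ be a Borel set with uncertainty exponent $\alpha$. Then, for almost every input:
\begin{itemize}
\item[(a)] $p\in H^s_{\rm loc}(r_0,\infty)$ for all $0\le s<(D+\alpha)/2$.
\item[(b)] On $(r_0,\infty)$, the function $p$ is continuous if $D+\alpha>1$, locally absolutely continuous if $D+\alpha>2$, and of class $C^k$ if $D+\alpha>2k+1$.
\end{itemize}
\end{theorem}

\begin{rmk}
Part (b) concerns $p$ itself at every rate, with no modification on a null set. Nothing is assumed about edge states, hyperbolicity, or bifurcations along the parameter path. Only the part of $B$ near $S(A)$ enters the proof, so $\alpha$ may be replaced by its local value there.
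\end{rmk}

\noindent{\em Proof of Theorem~\ref{thm:main}.}
The nonsingular pairs $(r,\omega)$ are covered by countably many sets $J\times\U$ from Proposition~\ref{prop:est}, with $J$ relatively compact in $(r_0,\infty)$. By Proposition~\ref{prop:ae}, it suffices to prove the claims on $J$ for almost every $\omega\in\U$. Choose $\theta\in C_c^\infty(\R^n;[0,1])$ equal to one on all the sets $S_{r,\omega}(A)$ with $(r,\omega)\in J\times\U$. Put $u=\theta1_B$, so that $p=P_u$.

(a) We have $u\in L^2$. If $0<\beta<\alpha$, then~\eqref{eq:alpha} gives $\|u(\cdot+q)-u\|_{L^2}^2\le C|q|^\beta$. Integrating against $|q|^{-n-2\sigma}dq$ over $|q|\le1$ shows that $u\in H^\sigma$ for $0<\sigma<\beta/2$. Now apply~\eqref{eq:est} along a sequence $s\uparrow s^*$, noting that $s^*\le n$.

(b) By (a) and Sobolev embedding, it is enough to prove continuity when $D+\alpha>1$. Choose $\sigma$ with $\sigma+D/2>1/2$, taking $\sigma=0$ if $\alpha=0$, and $0<\sigma<\alpha/2$ otherwise. For $g\in C_c^\infty$ the function $P_g$ is continuous, so~\eqref{eq:est} with some $s>1/2$ gives
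\begin{equation}\label{eq:max}
\int_\U\sup_{r\in J}|P_g(r,\omega)|^2\,d\PP\le C\|g\|_{H^\sigma}^2 .
\end{equation}
We construct continuous $u_k$ and majorants $g_k\ge|u-u_k|$ such that
\begin{equation}\label{eq:sum}
\sum_k\int_\U\sup_{r\in J}P_{g_k}(r,\omega)^2\,d\PP<\infty .
\end{equation}
For almost every $\omega$, the continuous functions $P_{u_k}(\cdot,\omega)$ then converge to $p(\cdot,\omega)$ uniformly on $J$.

Suppose that $\alpha>0$, and fix $\beta\in(2\sigma,\alpha)$. Let $h=2^{-k}$, let $\phi_h$ be a standard mollifier supported in $|y|\le h$, and let $E_h=\{\dist(\cdot,\p B)\le h\}$. Take $u_k=\theta\,(1_B*\phi_h)$ and $g_k=\theta\,(1_{E_{2h}}*\phi_h)$. Then $u_k=u$ outside $E_h$, and $g_k=\theta$ on $E_h$. We have $\|g_k\|_{L^2}^2\le Ch^\beta$ and $\|g_k\|_{H^1}^2\le Ch^{\beta-2}$. Hence $\|g_k\|_{H^\sigma}^2\le Ch^{\beta-2\sigma}$, and~\eqref{eq:sum} follows from~\eqref{eq:max}.

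Suppose that $\alpha=0$. Choose a compact $K_k$ and an open $O_k$ with $K_k\subset B\cap\supp\theta\subset O_k$ and $\Leb(O_k\setminus K_k)<2^{-k}$. Let $u_k$ be $\theta$ times a continuous function lying between $1_{K_k}$ and $1_{O_k}$, and let $g_k=1_{O_k\setminus K_k}$. This $g_k$ is an increasing limit of nonnegative functions in $C_c^\infty$. By monotone convergence it satisfies~\eqref{eq:max} with $\sigma=0$, and~\eqref{eq:sum} follows again.
\qed

\medskip
The dynamics on $A$ often forces $D$ to be large enough, so that no dimension needs to be computed.

\begin{corollary}\label{cor:dyn}
Assume (H), and let $\mu$ be invariant under the past limit system. Fix any Borel set $B$. Then, for almost every input, the following hold on $(r_0,\infty)$.
\begin{itemize}
\item[(a)] If $\mu$ gives no mass to the set of equilibria and $\alpha>0$, then $p$ is continuous.
\item[(b)] If $\mu$ is ergodic with positive entropy, then $p$ is continuous.
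\item[(c)] If $\mu$ is the SRB measure of a uniformly hyperbolic attractor with $n_u\ge1$ unstable directions, then $p$ is locally absolutely continuous. It is $C^k$ if $n_u\ge2k$.
\end{itemize}
\end{corollary}

\begin{rmk}
In each case there is no critical rate at which a positive proportion of the ensemble tips at once. Any passage from $p=0$ to $p=1$ goes through an interval of partial tipping, as in the example of~\cite{AA}.
\end{rmk}

\noindent{\em Proof of Corollary~\ref{cor:dyn}.}
Theorem~\ref{thm:main} does not require $\mu$ to be invariant. If $\mu$ is a countable sum of measures, their contributions to $p$ form a uniformly convergent series. So for (a) and (b) it suffices to split $\mu$ into pieces with $D+\alpha>1$. Let $V(x,h)$ be the closed ball of radius $h$ about $x$.

(a) Let $x$ not be an equilibrium, and let $\varepsilon>0$. By the flow box theorem, for small $h$ there are at least $c(x,\varepsilon)/h$ times $t\in[0,\varepsilon]$ for which the sets $\varphi^-_tV(x,h)$ are disjoint. By invariance, $\mu(V(x,h))\le C(x)h$. Splitting $\mu$ according to the size of $C(x)$ gives pieces with $D\ge1$.

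(b) Let $h_\mu>0$ be the entropy. Let $V_T(x,\varepsilon)$ be the set of points whose orbits stay within $\varepsilon$ of that of $x$ during $[0,T]$. By the Brin--Katok theorem~\cite{BK}, for almost every $x$ there is an $\varepsilon>0$ with $\mu(V_T(x,\varepsilon))\le e^{-h_\mu T/2}$ for all large $T$. Almost no $x$ is an equilibrium. Take $T=L^{-1}\log(\varepsilon/2h)$. The sets $\varphi_t^-V(x,h)$ lie in $V_T(x,\varepsilon)$ for all $t$ in a fixed short interval. The count in (a) now gives $\mu(V(x,h))\le C(x)h^{1+h_\mu/(2L)}$, and we obtain pieces with $D>1$.

(c) The attractor is covered by finitely many small boxes laminated by weak unstable plaques of dimension $1+n_u$. On these plaques the conditional measures of $\mu$ have uniformly bounded densities~\cite{BR,PeS}. Fix a small $\varepsilon$, and take the plaques so small that points of one plaque stay $\varepsilon/2$-close in backward time. For small $h$ we get $\mu(V(x,h))\le Ch^{1+n_u}\mu(Z)$, where $Z$ is the union of those plaques of one box that meet $V(x,h)$. With $T$ as in (b), we have $\varphi^-_{-T}Z\subset V_T(\varphi^-_{-T}x,\varepsilon)$. By uniform expansion, the latter set meets each plaque in volume at most $Ce^{-cT}$. Hence $\mu(Z)\le Ce^{-cT}$, uniformly in $x$, and $D>1+n_u$. Apply Theorem~\ref{thm:main}(b).
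\qed

\subsection{Optimality of the Exponent}

The next result shows that the bound behind~\eqref{eq:law} cannot be improved by using further information about the two limit systems.

\begin{theorem}\label{thm:opt}
Let $n\ge2$, let $I$ be bounded, and let $r_1>0$. Suppose that the first component of $\Lambda_0$ is nondecreasing and not constant. Let $\mu$ have $D<n$, and let $B$ scale exactly. Then $f$ can be modified, without change for $\lambda$ near $\lambda^\pm$, so that for all small neighbourhoods $\U$ of $0$ and small open intervals $J\ni r_1$,
\[
\int_\U\|p(\cdot,\omega)\|^2_{H^s(J)}\,d\PP\quad
\begin{cases}<\infty&\text{if }\ 0\le s<(D+\alpha)/2,\\=\infty&\text{if }\ s>(D+\alpha)/2.\end{cases}
\]
\end{theorem}

The modification preserves $A$, $\mu$, $B$ and condition (H). The proof is in Appendix~\ref{app:opt}.

\begin{rmk}\label{rmk:torus}
In simple cases the exponent is also attained input by input. Let $A$ be a smooth $k$-torus, let $\mu$ have a positive continuous density, and let $B$ be an open set with smooth boundary. Then $s^*=(k+1)/2$. Suppose that $S_r(A)$ first touches $\overline B$ at $r=r_c$, and that every contact point moves into $B$ with nonzero speed in $r$. This situation persists under small changes of the input. Near a contact point $x_c$, the signed depth of $S_{r_c+h}(x)$ in $B$ is at least $ch-C|x-x_c|^2$ for $x\in A$. So $p(r_c+h)\ge ch^{k/2}$, while $p=0$ just below $r_c$. By Sobolev embedding, $p\notin H^s_{\rm loc}$ for $s>s^*$.
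\end{rmk}

\subsection{The Set of Tipping Rates for a Sink}

For $A=\{e^-\}$ we have $p(r)=1_B(\gamma(r))$, and the object of interest is the set of {\em tipping rates}
\[
\RR=\RR(\omega)=\{r>r_0:\gamma(r,\omega)\in\p B\}.
\]
If $B$ is a basin, these are the rates at which the solution from $e^-$ is asymptotic to an orbit $\varphi^+_{\kappa\tau}(\gamma)$ on the basin boundary. The outcome can change only at these rates. We write $\dim_H$ for Hausdorff dimension.

\begin{theorem}\label{thm:sink}
Consider system~\eqref{eq:ode}, with a hyperbolic sink $e^-$ of the past limit system that satisfies (K), and any Borel set $B$.
\begin{itemize}
\item[(a)] For almost every input, either $\RR$ is empty or $\dim_H\RR\le\dim_H\p B-(n-1)$.
\item[(b)] Let $r_1$ be a tipping rate of an arbitrary input $\Lambda_0$, and put $y=\gamma(r_1,0)$. Let $d_y$ be the infimum of $\dim_H(\p B\cap V)$ over balls $V$ about $y$, and suppose that $d_y>n-1$. As $J\times\U$ shrinks to $(r_1,0)$,
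\[
\operatorname*{ess\,sup}_{\omega\in\U}\ \dim_H(\RR(\omega)\cap J)\ \longrightarrow\ d_y-(n-1).
\]
\item[(c)] For $r_1$ and $y$ as in (b), with no condition on $d_y$, there are arbitrarily small neighbourhoods $J\times\U$ of $(r_1,0)$ and balls $V_1\subset V_2$ about $y$ such that, for small $h$,
\[
c\,U_{V_1}(ch)\le\int_\U\Leb\{r\in J:p(r+h)\ne p(r)\}\,d\PP\le C\,U_{V_2}(Ch).
\]
\item[(d)] Suppose that each point of $\p B$ has a bi-Lipschitz chart onto $(0,1)^n$ in which $\p B$ is $(0,1)^{n-1}\times K$, where every nonempty relatively open subset of $K$ has Hausdorff dimension $\delta<1$. Then, for almost every input,
\[
\dim_H(\RR\cap J)=\delta=\dim_H\p B-(n-1)
\]
for every open interval $J\subset(r_0,\infty)$ such that $p$ is not constant on $J\setminus\RR$.
\end{itemize}
\end{theorem}

\begin{rmk}
Part (c) compares the scaling of the uncertain rates with that of the uncertain initial states, which are the quantities measured in~\cite{WZA}. Part (d) covers boundaries that are Cantor sets of hypersurfaces. For these, any change of outcome is accompanied by a set of tipping rates of dimension $\delta$.
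\end{rmk}

\noindent{\em Proof of Theorem~\ref{thm:sink}.}
Fix a base point $(r_1,\omega^0)$. By Proposition~\ref{prop:K} we can split $\omega=(a,b)$, with $a\in\R^{2n}$, so that $\p_a(\gamma,\p_r\gamma)$ is invertible there. Let $Q$ be a sufficiently small cube about $a^0$. By the inverse function theorem with parameters, there are balls $V$ and $V'$, centred at the base values of $\gamma$ and $\p_r\gamma$, with the following property. For $r,r'$ near $r_1$ and $b$ near $b^0$, the map
\begin{equation}\label{eq:chart}
a\mapsto\Big(\gamma(r),\frac{\gamma(r')-\gamma(r)}{r'-r}\Big)
\end{equation}
is a diffeomorphism from $Q$ onto a uniformly bounded set containing $V\times V'$, with Jacobian bounded above and below. For $r'=r$ the quotient means $\p_r\gamma$. Let $V_1$ be the ball concentric with $V$ of half its radius. We work at fixed $b$ and then use Fubini's theorem. The events involved are Borel, since Hausdorff content is upper semicontinuous on compact sets.

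(a) The map $(r,a)\mapsto\gamma$ is a submersion from an open subset of $\R^{2n+1}$ into a ball $V_2\subset\R^n$. So the preimage of $\p B$ has dimension at most $\dim_H(\p B\cap V_2)+n+1$. If a subset of $\R\times\R^{2n}$ has dimension $e$, then almost every fibre over $\R^{2n}$ is empty or has dimension at most $e-2n$; see~\cite[Thm~7.7]{Mattila}. A countable covering proves (a). The same argument gives the upper bound in (b).

(b) Take $\omega^0=0$, and shrink $J$ and $\U$ so that~\eqref{eq:chart} applies and $J$ is compact. Let $0<\beta<d_y-(n-1)$, and write $\mathcal E_t(\nu)=\iint|z-z'|^{-t}d\nu\,d\nu$. By Frostman's lemma there is a probability measure $\nu$ on $\p B\cap V_1$ with $\mathcal E_{n-1+\beta}(\nu)<\infty$. Its mollifications $\nu_k$ have no larger energy, and are supported in $V$ for large $k$. Define measures on $J$ by $dm_{k,a}=\nu_k(\gamma(r,a,b))\,dr$.

By~\eqref{eq:chart}, the image of Lebesgue measure on $Q$ under $a\mapsto\gamma(r)$ has density at least $c$ on $V$. Hence $\int_Qm_{k,a}(J)\,da\ge c$. Its image under $a\mapsto(\gamma(r),\gamma(r'))$ has density at most $C|r-r'|^{-n}$, and is supported in $\{|z-z'|\le C|r-r'|\}$. Hence
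\[
\int_Q\mathcal E_\beta(m_{k,a})\,da\le C\iint\nu_k(z)\nu_k(z')\int_{|z-z'|/C}^\infty t^{-\beta-n}\,dt\,dz\,dz'\le C\,\mathcal E_{n-1+\beta}(\nu).
\]
Also $m_{k,a}(J)^2\le C\mathcal E_\beta(m_{k,a})$. By the Paley--Zygmund and Markov inequalities, there are sets $Q_k\subset Q$ of measure at least $c$ on which $m_{k,a}(J)\ge c$ and $\mathcal E_\beta(m_{k,a})\le C$. The points $a$ lying in infinitely many $Q_k$ have measure at least $c$. For such $a$, a weak limit of these $m_{k,a}$ is a nonzero measure of finite $\beta$-energy on $\RR\cap J$. So $\dim_H(\RR\cap J)\ge\beta$ with positive probability.

(c) Take $r'=r+h$ in~\eqref{eq:chart} and change variables. The upper bound follows at once. The integral in (c) is also at least
\[
c\int_V\int_{V'}|1_B(z+hq)-1_B(z)|\,dq\,dz .
\]
Let $V''$ be the ball concentric with $V'$ of half its radius, and let $c_1$ be the radius of $V''$. For $z\in V_1$, $|q|\le c_1$ and $q'\in V''$, put $z'=z-hq'$. Then $z'\in V$ for small $h$, and
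\[
|1_B(z+hq)-1_B(z)|\le|1_B(z'+h(q+q'))-1_B(z')|+|1_B(z'+hq')-1_B(z')| .
\]
Both $q+q'$ and $q'$ lie in $V'$. Integrating over $z,q,q'$ gives the lower bound.

(d) The upper bound is (a). The set $\RR\cap J$ is not empty, because $\gamma(J)$ is connected. Suppose that its dimension is less than $\delta$; then it has empty interior. On a small interval $J'$ about one of its points, let $g(r)$ be the last chart coordinate of $\gamma(r)$. This function is Lipschitz, and it maps $\RR\cap J'$ onto $K\cap g(J')$. So the interior of the interval $g(J')$ cannot meet $K$, and $g(J')\setminus K$ is connected. Thus $\gamma(J'\setminus\RR)$ lies in a connected set that misses $\p B$, and $p$ is constant on $J'\setminus\RR$. Therefore the restriction of $p$ to the dense set $J\setminus\RR$ extends to a locally constant function on $J$. This contradicts the assumption on $J$.
\qed

\section{Summary and Open Questions}\label{sec:open}

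Beyond equilibria and regular thresholds, the single critical rate is replaced by two objects. One solution has a set of tipping rates, whose codimension is inherited from the basin boundary. An ensemble has a tipping probability, with almost $(D+\alpha)/2$ square-integrable derivatives. Chaos in the future limit system can therefore make individual outcomes unpredictable, while chaos in the past limit system makes the risk of tipping a regular function of the rate.

The following questions are not settled here.
\begin{itemize}
\item[(a)] {\em Slow exponential tails.} For an input such as $\tanh\tau$, our results need $r>r_0$. The constant in~\eqref{eq:r0} is not optimal. At slow rates, however, the tail of the input competes with the Lyapunov exponents of the limit systems, and a smooth scattering map need not exist.
\item[(b)] {\em The exponent of a given model.} Theorem~\ref{thm:opt} gives optimality in mean square, for a suitable model with the prescribed limit systems. A particular $p$ may be smoother, for instance if no tipping occurs. We do not know in what generality, beyond Remark~\ref{rmk:torus}, the exponent at the onset of tipping equals $s^*$ almost surely.
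\item[(c)] {\em Spatially extended systems.} The bound $s^*$ does not involve $n$. This suggests a version for dissipative partial differential equations, where a substitute for the Fourier estimate would be needed.
\end{itemize}

\appendix

\section{Proof of Proposition~\ref{prop:scat}}\label{app:scat}

For $\pm\tau\ge0$, substitute $x(\tau)=\varphi^\pm_{\kappa\tau}(z(\tau))$ into~\eqref{eq:ode}. This gives $z'=Z$, where
\[
Z=\kappa\,\big(\p_z\varphi^\pm_{\kappa\tau}(z)\big)^{-1}\big[f(\cdot,\Lambda(\tau))-f(\cdot,\lambda^\pm)\big]\big(\varphi^\pm_{\kappa\tau}(z)\big).
\]
Put $E=e^{L\kappa|\tau|}$, and omit factors that are polynomial in $\tau$. By Gronwall's inequality and induction, derivatives of $\varphi^\pm_{\kappa\tau}(z)$ of order $j\ge1$ in $(z,\kappa)$ are $O(E^j)$. The inverse Jacobian is $O(E)$, so its derivatives of order $j$ are $O(E^{3j+1})$. The term in square brackets and its $x$-derivatives are $O(e^{-\rho|\tau|})$, uniformly in $\omega$. Its $\omega_k$-derivatives have compact support in $\tau$. Hence all derivatives of $Z$ of order $j\le m$ are
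\[
O\big(e^{((3j+1)L\kappa-\rho)|\tau|}\big).
\]
Since $3m+1=9n+10$, they are integrable in $\tau$ by~\eqref{eq:r0}.

Apply Gronwall's inequality to the variational equations. The maps $z(0)\mapsto z(\tau)$ and their derivatives up to order $m$ converge as $\tau\to\pm\infty$, uniformly in $z$ and $\omega$ and locally uniformly in $r$. They are uniformly bi-Lipschitz and at bounded distance from the identity, so the limits are diffeomorphisms and the inverses also converge. The limits are $G_0$ and $W_0^{-1}$. Together with $W_\tau=\Phi_{\tau,0}\circ W_0$ and $G_\tau=G_0\circ\Phi_{0,\tau}$, this proves existence and (a).

The same bounds show that $z(\tau)-z(\pm\infty)$ and its $\kappa$-derivative are $O(E^4e^{-\rho|\tau|})$. Applying $\varphi^\pm_{\kappa\tau}$ costs one more factor $E$. Since $5L\kappa<\rho$, this proves (b). \qed

\section{Proof of Proposition~\ref{prop:H}}\label{app:H}

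(a) By compactness of $\Sigma$, finitely many $Y$ suffice in (H). This gives openness. For density, add to $f$ the field
\[
\theta(x,\lambda)\sum_{k=1}^{4n}\frac{(\lambda_1-\lambda_1^-)^k}{k!}(M_kx+c_k).
\]
Here $\theta$ is a cut-off that equals one near $A\times\{\lambda^-\}$, and vanishes at $\lambda^+$ if $\lambda^+\ne\lambda^-$. The limit systems do not change. The lift of $\p_{\lambda_1}^kf(\cdot,\lambda^-)$ changes by $(M_kx+c_k,M_kv)$, which is a surjective linear function of $(M_k,c_k)$. These lifts form a $2n\times4n$ matrix. Such matrices of rank less than $2n$ form finitely many manifolds of codimension at least $2n+1$, whereas $(x,v,\ell)$ ranges over a subset of a manifold of dimension $2n$. By parametric transversality, almost every choice of $(M_k,c_k)_k$ gives full rank on $\Sigma$.

(b) First, the real span of $\mathcal F$ is a Lie algebra. Indeed, the set of fields $X$ with $[X,\operatorname{span}\mathcal F]\subset\operatorname{span}\mathcal F$ contains $f$. By the Leibniz and Jacobi identities it is closed under $\p_{\lambda_j}$ and under brackets, so it contains $\mathcal F$. Let $\mathcal L$ be this span evaluated at $\lambda^-$, and write $f=F+\lambda G$. Then $\mathcal L$ contains $G$ and is closed under brackets with $F$.

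We have $[G,[G,F]]=2g_1g_2\,\p_3$ and $[\p_3,[G,F]]=-g_1\p_2$. So $\mathcal L$ contains all constant fields, whose lifts span $\R^3\times\{0\}$. It remains to show that the second components of the lifts span $\R^3$. From the brackets $[\p_i,F]$ we see that $\mathcal L$ contains $x_1\p_2$, $x_1\p_3$ and $R=x_2\p_3-x_3\p_2$. Hence it contains
\[
Y=[x_1\p_2,F]=\big(\sigma x_1,\ (\sigma-1)x_1-\sigma x_2,\ x_1^2\big).
\]
If $v_1\ne0$, the fields $x_1\p_2$, $x_1\p_3$ and $Y$ give $(0,v_1,0)$, $(0,0,v_1)$ and $(\sigma v_1,*,*)$, which span. If $v_1=0$, the fields $[R,Y]$ and $[R,[R,Y]]$ give the nonzero orthogonal vectors $\sigma(0,v_3,v_2)$ and $2\sigma(0,v_2,-v_3)$. The fields $[R,F]$ and $[R,[R,F]]$ give vectors with first entries $-\sigma v_3$ and $-\sigma v_2$, and one of these is nonzero. \qed

\section{Proof of Theorem~\ref{thm:opt}}\label{app:opt}

The tipping probability is the integral of $\mu\otimes1_B$ over the graph of $S$. We find a point and a direction in which $\mu\otimes1_B$ is roughest, make the graph conormal to that direction, and show that integration detects the roughness. We use Sobolev wave front sets and the basic calculus of pseudodifferential operators~\cite[Ch.~8 and Sec.~18.1]{Hor}.

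\medskip\noindent{\em Step 1: A rough direction.}
Let $u_0=\theta_01_B$, where the cut-off $\theta_0$ equals one near the closure of the ball in Definition~\ref{def:exp}(c). By Plancherel's theorem and exact scaling,
\[
e(R):=\int\min(1,|\eta|^2/R^2)\,|\hat u_0(\eta)|^2d\eta\ \asymp\ \int_{|q|\le1}\|u_0(\cdot+q/R)-u_0\|_{L^2}^2\,dq\ \asymp\ R^{-\alpha}
\]
for large $R$. The region $|\eta|>KR$ contributes at most $e(KR)\le CK^{-\alpha}R^{-\alpha}$ to $e(R)$. The region $|\eta|<R/K$ contributes at most $K^{-2}e(R/K)\le CK^{\alpha-2}R^{-\alpha}$. So, for a fixed large $K$ and all large $R$,
\[
\int_{R/K\le|\eta|\le KR}|\hat u_0|^2\,d\eta\ge cR^{-\alpha}.
\]
For $D<t<n$, the energy $\mathcal E_t(\mu)=c\int|\hat\mu|^2|\xi|^{t-n}d\xi$ is infinite, since $(\mu\otimes\mu)\{|x-y|\le h\}\le h^t\mathcal E_t(\mu)$. Let $\Gamma$ be the cone $|\xi|/K\le|\eta|\le K|\xi|$. For $s>s^*$ we have $2s-\alpha>D$, and so
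\[
\int_\Gamma|\hat\mu(\xi)|^2|\hat u_0(\eta)|^2(1+|\xi|+|\eta|)^{2s-n}d\xi\,d\eta\ge c\int_{|\xi|>C}|\hat\mu|^2|\xi|^{2s-\alpha-n}d\xi=\infty .
\]
Hence the $H^{s-n/2}$ wave front set of $\mu\otimes u_0$ contains a unit covector in $\Gamma$. The sets of such covectors are compact, and decrease as $s\downarrow s^*$. Taking their intersection, we find $X_0=(x_0,y_0)$ with $x_0\in A$, and $\Xi_0=(\xi_0,\eta_0)$ with $\xi_0,\eta_0\ne0$, such that
\begin{equation}\label{eq:rough}
\mu\otimes1_B\ \text{ is not microlocally in }H^{s-n/2}\text{ at }(X_0,\Xi_0)\text{ for any }s>s^* .
\end{equation}

\medskip\noindent{\em Step 2: Modification of $f$.}
Choose a time interval on which the first component $\Lambda_{0,1}$ has positive derivative. Multiply $f$ by a smooth function of $\lambda_1$ that vanishes on the values taken during a compact subinterval $I_0$, and equals one near $\lambda_1^\pm$. Then add a field $X(x,\lambda_1)$ that is affine in $x$ and supported in the interior of that range of values. For $\Lambda_0$, and for small perturbations supported inside $I_0$, we have $S=S_2\circ H\circ S_1$. Here $H$ is the affine solution map over $I_0$, and the diffeomorphisms $S_1,S_2$ depend neither on $X$ nor on these perturbations. We build $X$ from blocks $g(\lambda_1)Y(x)$ with disjoint supports, in the following order.

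First, each orientation-preserving affine map is a finite product of time-one maps of affine fields. Since $n\ge2$, these maps act transitively on pairs consisting of a point and a nonzero covector. So finitely many blocks achieve, at $r=r_1$,
\begin{equation}\label{eq:align}
S(x_0)=y_0,\qquad\xi_0+\p_xS(x_0)^{T}\eta_0=0 .
\end{equation}

Second, if necessary, add a block that performs one full rotation at $r=r_1$. This does not change $S$ at $r_1$. For a suitable plane and centre of rotation it gives
\begin{equation}\label{eq:speed}
\eta_0\cdot\p_rS(x_0)\ne0 .
\end{equation}

Third, for each member $Y_i$ of a basis of the affine fields, add a block $g_i(\lambda_1)Y_i(x)$ with $g_i\not\equiv0$ and $\int g_i(\Lambda_{0,1}(\tau))\,d\tau=0$. Its solution map is the identity. A bump $\psi_k$ in the first component, supported where $g_i'(\Lambda_{0,1})\ne0$, changes $H$ to first order by a nonzero multiple of $Y_i$. Let $a$ be the coordinates of $\omega$ belonging to these bumps, and let $b$ be the rest. Then $a\mapsto H$ is a submersion into the affine group. Hence, at $(r,\omega)=(r_1,0)$, the maps
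\begin{equation}\label{eq:subm}
a\mapsto S\lf(x,v)\quad\big((x,v,\ell)\in\Sigma\big),\qquad a\mapsto\big(S(x_0),\p_xS(x_0)\big)
\end{equation}
are submersions. Finally, cut $X$ off outside a ball that contains all relevant solutions.

The input $\Lambda_0$ is now nonsingular at $r_1$. As in Theorem~\ref{thm:main}(a), Proposition~\ref{prop:est} gives finiteness for $s<s^*$. By~\eqref{eq:subm}, for every $b$ near $0$ there is an $a(b)$ near $0$ at which~\eqref{eq:align}--\eqref{eq:subm} still hold. Fix such a $b$, and write $w=(r,a)$ and $w_0=(r_1,a(b))$. By Fubini's theorem, it remains to prove that
\begin{equation}\label{eq:goal}
\chi p\notin L^2_aH^s_r\qquad\text{for }s>s^*,
\end{equation}
whenever $\chi$ is a cut-off with sufficiently small support and $\chi(w_0)\ne0$.

\medskip\noindent{\em Step 3: The normal operator.}
Let $\vartheta(x,w)=\theta(x)\chi(w)$, where the cut-off $\theta$ equals one near $A$. Take the supports so small that $w\mapsto S_w\lf(x,v)$ is a submersion on $\supp\chi$ whenever $|v|=1$ and $x,x+\ell v\in\supp\theta$. We also require that $w\mapsto(S_wx,\p_xS_w(x))$ is a submersion there for $x$ near $x_0$. All these maps are $C^\infty$, because $I$ is bounded. Define
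\[
TF(w)=\int F(x,S_wx)\,\vartheta(x,w)\,dx,\qquad T^*G(x,y)=\int\delta(y-S_wx)\,\vartheta(x,w)\,G(w)\,dw .
\]
Testing against smooth functions shows that
\begin{equation}\label{eq:normal}
T^*(\chi p)=T^*T(\mu\otimes1_B).
\end{equation}

Write $X=(x,y)$, $Z=(Z_1,Z_2)$ and $Z_1=\ell v$, with $|v|=1$ and $\ell\ge0$. The kernel of $T^*T$ at $(X,X+Z)$ is
\[
\ell^{-n}g(x,v,\ell;\,y,Z_2/\ell).
\]
Here $g(x,v,\ell;\cdot)$ is the density of the image of $\vartheta(x,w)\vartheta(x+\ell v,w)\,dw$ under $w\mapsto S_w\lf(x,v)$. The function $g$ is smooth up to $\ell=0$ and has compact support. So $\ell\asymp|Z|$ on the support of the kernel, and a derivative of the kernel of order $j$ in $Z$, and of any order in $X$, is $O(|Z|^{-n-j})$.

Take the Fourier transform in $Z\in\R^{2n}$. The piece with $|Z|\asymp2^{-k}$ contributes $O\big(2^{-k(n+j)}(1+2^{-k}|\Xi|)^{-M}\big)$ to a $\Xi$-derivative of order $j$, for every $M$. Summing over $k$ shows that $T^*T$ is a pseudodifferential operator with symbol in $S^{-n}_{1,0}$. Replacing the third argument of $g$ by $0$ changes the symbol by one of order $-n-1$. The resulting homogeneous kernel is $\int\delta(y-S_wx)\,\delta(Z_2-\p_xS_w(x)Z_1)\,\vartheta^2dw$. Hence the principal symbol is
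\[
(2\pi)^n\int\delta(y-S_wx)\,\delta\big(\xi+\p_xS_w(x)^T\eta\big)\,\vartheta(x,w)^2\,dw .
\]
Near $(X_0,\Xi_0)$, this is a multiple of the density of the image of $\vartheta^2dw$ under a submersion. By~\eqref{eq:align}, it is positive at $(X_0,\Xi_0)$. Thus $T^*T$ is elliptic of order $-n$ there.

Since $T^*T$ has order $-n$, the operator $T^*$ maps $L^2$ to $H^{n/2}$. This holds for any smooth weight with the same support properties as $\vartheta$. Because $w\mapsto S_wx$ is a submersion, $x$- and $y$-derivatives of $\delta(y-S_wx)$ can be written as $w$-derivatives with smooth coefficients. Integration by parts and interpolation then give
\begin{equation}\label{eq:map}
T^*:H^s\to H^{s+n/2},\qquad s\ge0 .
\end{equation}

\medskip\noindent{\em Step 4: Conclusion.}
Let $k=(k_r,k_a)$ be the variable dual to $w$. By~\eqref{eq:speed}, if $\supp\chi$ is small, there is an $\varepsilon>0$ such that the covectors $\p_wS_w(x_0)^T\eta_0$, $w\in\supp\chi$, lie in the cone $|k_r|>2\varepsilon|k|$. Suppose that~\eqref{eq:goal} fails. Write $\chi p=G_1+G_2$, where $\hat G_1$ is the restriction of $\widehat{\chi p}$ to $|k_r|>\varepsilon|k|$. Then $G_1\in H^s$, and so $T^*G_1\in H^{s+n/2}$ by~\eqref{eq:map}.

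The wave front set of $G_2$ lies in the cone $|k_r|\le\varepsilon|k|$. The kernel of $T^*$ is a smooth density on the manifold $y=S_wx$. By~\cite[Thm~8.2.13]{Hor}, $T^*G_2$ can therefore be singular at $(X_0,\Xi_0)$ only if $G_2$ is singular at $(w,\pm\p_wS_w(x_0)^T\eta_0)$ for some $w\in\supp\chi$. This is excluded by the choice of $\varepsilon$.

Hence $T^*(\chi p)$ is microlocally in $H^{s+n/2}$ at $(X_0,\Xi_0)$. By~\eqref{eq:normal} and ellipticity, $\mu\otimes1_B$ is microlocally in $H^{s-n/2}$ there. This contradicts~\eqref{eq:rough}. \qed

\end{document}
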